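# Reduced dynamical systems for arbitrary smooth observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boc Thaler and Kuzman showed that the maximal entropy of a rational map survives when one records only the distance of each orbit point from the origin. We prove this for every $C^1$ observable whose derivative is nonzero at one point of the Julia set (tangentially, if the Julia set lies in a circle). There is one explicit family of exceptions, where exactly half of the entropy survives. We then identify the observed system: its natural extension is that of a quotient of the map by an algebraic symmetry. We also answer a question of Boc Thaler and Kuzman on mirrored points.

## 1. Introduction

Let $f$ be a rational map of degree $d\ge2$, with Julia set $J$ and measure of maximal entropy $\mu$. An *observable* is a continuous map $\varphi:\hat{\mathbb C}\to\mathbb R^m$ that is $C^1$ near $J$. Put
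$$\Phi(z)=(\varphi(f^nz))_{n\ge0},\qquad X=\Phi(\hat{\mathbb C}),\qquad \nu=\Phi_*\mu .$$
The *reduced system* is the shift $Q$ on the compact space $X$. It satisfies $Q\Phi=\Phi f$.

### Previous results

It was known that $\nu$ is the unique measure of maximal entropy of $Q$, with entropy $\log d$, for two particular observables.

* For polynomials and $\varphi=\operatorname{Re}z$, Fornæss and Peters [FP] proved this in the non-exceptional case. Boc Thaler [Bo] proved it whenever $J$ is not contained in a vertical line.
* For rational maps and the Fubini–Study distance from $0$, Boc Thaler and Kuzman [BK] proved it whenever $J$ is not contained in a circle centred at $0$.

These papers keep only finitely many coordinates of $\Phi$, which in their setting determine the others.

Reconstruction of orbits is known under genericity assumptions: for generic pairs of map and observable [T], for typical observables [BGS], and for $\operatorname{Re}z$ and generic polynomials [Bo]. Such results do not cover an arbitrary given pair $(f,\varphi)$. The results below assume no genericity.

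### Entropy

Let $M$ be the circle containing $J$ if there is one, and let $M=\hat{\mathbb C}$ otherwise. Then $f(M)\subset M$. Call $\varphi$ **non-flat** if the differential of $\varphi|_M$ is nonzero at some point of $J$.

A *Lattès map* satisfies $f\Theta=\Theta L$, where $L(u)=au+b$ acts on a torus $\mathbb C/\Omega$, and $\Theta:\mathbb C/\Omega\to\hat{\mathbb C}$ is the quotient by a group of rotations about $0$ of order $2,3,4$ or $6$ [Mi]. In this case $d=|a|^2$, $J=\hat{\mathbb C}$, and $\mu$ is the image of Haar measure.

Call $(f,\varphi)$ **degenerate** if $f$ is a Lattès map with $a\in\mathbb Z$ and $\deg\Theta=2$, and
$$\varphi\circ\Theta=\psi\circ\ell$$
for a continuous surjective homomorphism $\ell:\mathbb C/\Omega\to\mathbb R/\mathbb Z$ and a nonconstant map $\psi$.

**Theorem 1.** *For every $f$ and every non-flat $\varphi$, the measure $\nu$ is the unique measure of maximal entropy of $Q$, and*
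$$h_{\rm top}(Q)=\begin{cases}\tfrac12\log d&\text{if $(f,\varphi)$ is degenerate},\\ \log d&\text{otherwise.}\end{cases}$$
*In the second case $\Phi$ preserves the entropy of every ergodic measure with support $J$.*

**Corollary 2.** *Let $\varphi$ be real analytic on $\hat{\mathbb C}$. If $\varphi$ is constant on $J$, then $h_{\rm top}(Q)=0$. Otherwise $\nu$ is the unique measure of maximal entropy of $Q$, and its entropy is $\log d$.*

The main theorem of [BK] is the case $\varphi=|z|^2/(1+|z|^2)$. Two examples show that Theorem 1 is sharp.

* Degenerate pairs exist with $\varphi\in C^\infty$. Take $\Omega=\mathbb Z[i]$, $L(u)=2u$, $\ell=\operatorname{Re}$, and $\psi$ smooth, even, nonconstant, and zero near $0$ and $1/2$.
* "Non-flat" cannot be weakened to "nonconstant on $J$". For $z^3+c$ with $|c|$ large, $f|_J$ is the full 3-shift. Let $\varphi$ be smooth, equal to $1$ near one 1-cylinder and to $0$ near the other two. Then $\Phi(J)$ is the full 2-shift, and $\nu$ is the $(\frac13,\frac23)$ Bernoulli measure, which is not maximal.

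### Reconstruction

Write $F=f\times f$. A point is *generic* if the empirical measures of its orbit converge to $\mu$. By the ergodic theorem, $\mu$-almost every point is generic.

By an **algebraic symmetry** of $f$ we mean an equivalence relation $\mathcal E$ on $\hat{\mathbb C}$ of the following form.

* If $f$ is not Lattès, $\mathcal E=\{(z,w):\pi(w)\in G\pi(z)\}$. Here $\pi$ and $f_1$ are nonconstant rational maps with $\pi f=f_1\pi$. The group $G$ is trivial or is generated by an antiholomorphic involution commuting with $f_1$.
* If $f$ is Lattès, lift $\Theta$ and $L$ to $\mathbb C$. Then $\mathcal E=\{(\Theta u,\Theta\sigma u):u\in\mathbb C,\ \sigma\in\Gamma\}$. Here $\Gamma$ is a group of real-affine maps that contains the deck group of $\Theta$ with finite index, and $L\Gamma L^{-1}\subset\Gamma$.

In both cases the classes are finite, $J$ is a union of classes, and $F(\mathcal E)\subset\mathcal E$. So $f$ and $\mu$ descend to $J/\mathcal E$.

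**Theorem 3.** *Let $\varphi$ be non-flat and $(f,\varphi)$ nondegenerate. There is an algebraic symmetry $\mathcal E$ with the following properties.*

1. *$\Phi$ is constant on each class contained in $J$.*
2. *If $z$ is generic and $\Phi(w)=\Phi(z)$, then $(f^nz,f^nw)\in\mathcal E$ for all large $n$.*
3. *The map $(J/\mathcal E,f,\mu)\to(X,Q,\nu)$ induces an isomorphism of natural extensions.*
4. *If $\varphi$ is real analytic and $J$ is not contained in a circle, the fibre of $\Phi$ through $\mu$-almost every point is its class. The map in (3) is then itself an isomorphism of measure-preserving systems.*

For example, a bump function of arbitrarily small support can be enough to reconstruct orbits.

**Corollary 4.** *Let $f=z^2+c$ with $c\notin\mathbb R$, and let $d\varphi\ne0$ at some point of $J$. If $z$ is generic and $\Phi(w)=\Phi(z)$, then $f^nw=f^nz$ for some $n$.*

### Mirrored points

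Following [BK], call $z$ *mirrored* if some $w\ne z$ satisfies $|f^nw|=|f^nz|$ for all $n\ge0$. It is asked in [BK, §3] whether $f$ must be rotationally conjugate to a map with real coefficients when the mirrored set contains a dense open set. The answer is no, as $z^2+i$ shows. The complete list is as follows.

**Theorem 5.** *The mirrored set has nonempty interior if and only if $f$ is rotationally conjugate to a map with real coefficients, or $f(z)=z^jS(z^k)$ with $S$ rational and $k\ge2$. If neither holds and $J$ is not contained in a circle, the reduction map of [BK] is an isomorphism of measure-preserving systems.*

### Related rigidity results

Dujardin–Favre–Gauthier [DFG] and Ji–Xie [JX] show that local symmetries of measures of maximal entropy (holomorphic and $C^1$, respectively) come from algebraic correspondences, apart from exceptional maps. Bianchi–He [BH] obtain an algebraic curve from a joining that charges a holomorphic graph.

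Section 4 uses the same technique of recurrent inverse branches, but not these theorems. Here no symmetry is given in advance, and the relation we find is at first only $C^1$ and valid on a set of positive measure.

## 2. Results used

Besides textbook results, we use the following.

**(F1)** [L, Ma] The measure $\mu$ is the unique measure of maximal entropy $\log d$. It is ergodic and nonatomic, with support $J$. If $f$ is injective on a Borel set $B$, then $\mu(fB)=d\,\mu(B)$.

**(F2)** [ES, Theorem 1] If all repelling cycles have real multipliers, then $J$ lies in a circle or $f$ is Lattès.

**(F3)** Let $p\in\mathbb C$ be a repelling fixed point of $f^n$ with multiplier $\omega$. Its *Poincaré function* is the transcendental meromorphic function $\alpha$ on $\mathbb C$ with $\alpha(0)=p$, $\alpha'(0)=1$ and $f^n\alpha(t)=\alpha(\omega t)$. If $\alpha$ is periodic, then $f^n$ is Lattès or is conjugate to a power map or to $\pm$ a Chebyshev polynomial (Ritt [R]; see [ES, Lemma 2]). Hence $f$ is Lattès or $J$ lies in a circle.

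**(F4)** [PU, §11.2] For almost every backward orbit $(z_{-n})$ in the natural extension of $\mu$, there is a disc about $z_0$ on which all the inverse branches of $f^n$ sending $z_0$ to $z_{-n}$ are defined and univalent. The diameters of their images tend to $0$.

## 3. Entropy

**Lemma 6.** *Let $T$ be a continuous finite-to-one map of a compact metric space $Y$, and let $\Psi:(Y,T)\to(X,Q)$ be a topological factor map. Let $\rho$ be ergodic, and suppose $\Psi$ is injective on a Borel set $B$ with $\rho(B)>0$. Then $h(\Psi_*\rho)=h(\rho)$. If $\rho$ is the unique measure of maximal entropy of $T$, then $\Psi_*\rho$ is the unique one of $Q$.*

*Proof.* Since $T^n$ maps fibres of $\Psi$ into fibres, each fibre meets $T^{-n}B$ in a finite set. The union of the sets $T^{-n}B$ has full measure. So the conditional measures $\rho_x$ on the fibres are almost surely purely atomic.

Let $\mathcal P$ and $\mathcal Q$ be finite partitions of $Y$ and $X$, and put $\mathcal P_n=\bigvee_{i<n}T^{-i}\mathcal P$. Then
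$$n\,h_\rho(T,\mathcal P)=h_\rho(T^n,\mathcal P_n)\le n\,h(\Psi_*\rho)+H_\rho(\mathcal P_n\mid\Psi^{-1}\mathcal Q).$$
Refining $\mathcal Q$ gives
$$h_\rho(T,\mathcal P)\le h(\Psi_*\rho)+\int\tfrac1nH_{\rho_x}(\mathcal P_n)\,d\Psi_*\rho(x).$$
If $k$ atoms carry all but $\varepsilon$ of $\rho_x$, then $H_{\rho_x}(\mathcal P_n)\le\log(2k)+\varepsilon n\log\#\mathcal P$. So the integrand tends to $0$, and it is bounded by $\log\#\mathcal P$. Thus $h(\rho)\le h(\Psi_*\rho)$. The reverse inequality holds for every factor.

Every $Q$-invariant measure lifts to a $T$-invariant measure, by averaging an arbitrary lift. The lift has at least the same entropy. This gives the last assertion. ∎

Let $\Phi_N=(\varphi,\varphi f,\dots,\varphi f^N)$, and define
$$U=\{z\in J:\ \Phi_N|_M\text{ is an immersion at $z$ for some }N\}.$$
This set is open in $J$. Each of its points has a neighbourhood in $M$ on which $\Phi$ is injective.

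**Proposition 7.** *If $\varphi$ is non-flat and $U=\emptyset$, then $(f,\varphi)$ is degenerate.*

*Proof.* If $M$ is a circle, non-flatness gives $U\neq\emptyset$. So $M=\hat{\mathbb C}$.

At each $z\in J$ the differentials $d(\varphi f^n)_z$, $n\ge0$, have a nonzero common kernel. On the nonempty relatively open set $V=\{z\in J:d\varphi_z\ne0\}$, this kernel is the line $K(z)=\ker d\varphi_z$, which depends continuously on $z$. Hence
$$df^nK(z)=K(f^nz)\quad\text{whenever } z,f^nz\in V\text{ and }(f^n)'(z)\ne0.\tag{3.1}$$

Let $p$ be a repelling point of period $k$ and multiplier $\omega$. Choose $q\in V$ and $n$ with $f^nq=p$, and let $e$ be the local degree of $f^n$ at $q$. In a linearizing coordinate at $p$ and a suitable coordinate at $q$, the map $f^n$ is $\zeta\mapsto\zeta^e$. The germ $s(\zeta)=\omega^{1/e}\zeta$ at $q$ satisfies $f^ns=f^{n+k}$, so it preserves $J$.

For $\mu$-almost every $z$ near $q$ there is $N\ge n+k$ with $f^Nz\in V$ and $(f^N)'(z)\ne0$. Since $f^{N-k}s=f^N$, (3.1) gives $ds\,K(z)=K(sz)$. Letting $z\to q$ shows that $\omega^{1/e}$ is real. So $\omega$ is real, and by (F2) the map $f$ is Lattès.

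Put $\tilde\varphi=\varphi\Theta$ and $\tilde V=\{d\tilde\varphi\ne0\}$. On $\tilde V$ the kernel $\tilde K$ of $d\tilde\varphi$ is a continuous line field. It satisfies $\tilde K(L^nu)=a^n\tilde K(u)$ whenever $u,L^nu\in\tilde V$.

Given $u,v,v'\in\tilde V$, choose $u_n\in L^{-n}v$ and $u_n'\in L^{-n}v'$ tending to $u$. The angle between $\tilde K(v)$ and $\tilde K(v')$ equals the angle between $\tilde K(u_n)$ and $\tilde K(u_n')$, which tends to $0$. Thus $\tilde K$ is constant.

It follows that $a^n$ is real for all large $n$. So $a$ is real, and $a\Omega\subset\Omega$ gives $a\in\mathbb Z$. The rotation group of $\Theta$ preserves $\tilde K$, so it has order $2$. Finally, $\tilde\varphi$ is nonconstant and invariant under translation along $\tilde K$. So the image of $\tilde K$ in the torus is not dense, and is therefore a circle subgroup. Let $\ell$ be the quotient map. ∎

**Proof of Theorem 1.** If the pair is nondegenerate, then $U\ne\emptyset$, so $\Phi$ is injective on a nonempty relatively open subset of $J$. Lemma 6 applies to every ergodic measure with support $J$, in particular to $\mu$.

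If the pair is degenerate, let $T(t)=at+\ell(b)$ on $\mathbb R/\mathbb Z$ and $\Psi(t)=(\psi(T^nt))_{n\ge0}$. Then $\Phi\Theta=\Psi\ell$. So $\Psi$ is a factor map onto $X$ that sends Lebesgue measure to $\nu$. Lebesgue measure is the unique measure of maximal entropy of $T$, and its entropy is $\log|a|=\frac12\log d$. The nonconstant $C^1$ map $\psi$ is injective on some interval, so Lemma 6 applies again. ∎

**Lemma 8.** *A real analytic function on a connected open set $V\subset M$ that vanishes on $J\cap V\neq\emptyset$ is identically zero.*

*Proof.* If $M$ is a circle, this holds because $J$ is perfect. Let $M=\hat{\mathbb C}$. A $C^1$ function vanishing on $J\cap V$ has zero gradient there. Otherwise a cutoff of it would be a non-flat observable vanishing on $J$, whereas Theorem 1 gives $h(\nu)>0$. By induction, all derivatives of our function vanish on $J\cap V$. ∎

**Proof of Corollary 2.** Suppose $\varphi$ is constant on $J$. Ergodic measures of $Q$ lift to ergodic measures of $f$, and those of positive entropy are carried by $J$. Since $\Phi(J)$ is a point, $h_{\rm top}(Q)=0$.

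Otherwise $\varphi$ is non-flat, by Lemma 8 applied to the derivatives of $\varphi|_M$. It remains to exclude degeneracy. If $\Theta$ is even, the Taylor series of $\varphi\Theta$ at $0$ contains only monomials $u^{2j}\bar u^{2l}$. If also $\varphi\Theta=\psi\ell$, its first nonconstant homogeneous term is $v\,(cu+\bar c\bar u)^k$ with $v\ne0$ and $c\neq0$. This term contains $u^{k-1}\bar u$, a contradiction. ∎

## 4. Pairs with the same observations

In Sections 4 and 5, $\varphi$ is non-flat and $(f,\varphi)$ is nondegenerate. If $M$ is a circle, we conjugate so that $M=\mathbb R\cup\{\infty\}$; then $f$ has real coefficients. Put
$$\mathcal R=\{(z,w)\in J\times J:\Phi(z)=\Phi(w)\}.$$
This is a closed equivalence relation on $J$, and $F(\mathcal R)\subset\mathcal R$.

**Lemma 9.** *The fibre of $\Phi$ through a generic point is finite and consists of generic points, all lying in $J$. All but countably many generic points lie in $U$.*

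*Proof.* Let $z$ be generic and $\Phi(w)=\Phi(z)$. Any limit of the empirical measures of $w$ projects to $\nu$. It therefore has entropy $\log d$ and equals $\mu$. So $w$ is generic, and its orbit accumulates on all of $J$. By Sullivan's theorem and the classification of periodic components, a Fatou orbit accumulates on at most finitely many points of $J$. Hence $w\in J$, and $f^nw\in U$ for some $n$.

Since $\Phi|_M$ is injective near $f^nw$, points of the fibre close to $w$ are mapped to $f^nw$ by $f^n$. So $w$ is isolated in the fibre. The fibre is compact, hence finite. Finally, $f^nw\in U$ implies $w\in U$ unless $(f^n)'(w)=0$. ∎

A *joining* will mean an $F$-invariant probability measure with both marginals equal to $\mu$.

**Lemma 10.** *Let $\lambda$ be a joining. For $\lambda$-almost every $(z_0,w_0)\in\mathbb C^2$ there are integers $n_j\to\infty$ and inverse branches $g_j,g_j^*$ of $f^{n_j}$ such that*
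$$(z_j,w_j):=F^{n_j}(z_0,w_0)\to(z_0,w_0),\qquad g_j(z_j)=z_0,\qquad g_j^*(w_j)=w_0,$$
*and such that $\varepsilon_j=|g_j'(z_j)|$ and $\varepsilon_j^*=|(g_j^*)'(w_j)|$ tend to $0$. For all small $r>0$ the following statements, and their analogues for $g_j^*$, hold for large $j$.*

(a) *$g_j$ is univalent on $D(z_0,r)$, and $\varepsilon_j/2\le|g_j'|\le2\varepsilon_j$ there.*

(b) *$g_jD(z_0,r)\supset D(z_0,r\varepsilon_j/8)$, and $g_jD(z_0,\delta)\subset D(z_0,4\delta\varepsilon_j)$ for each fixed $\delta\le r$.*

(c) *If $z_0$ is a $\mu$-density point of a given Borel set $A$, and $B\subset D(z_0,r/32)$ is a given nonempty relatively open subset of $J$, then $g_j(B)$ meets $A$.*

*Proof.* Apply (F4) and Egorov's theorem to both coordinates. Up to a null set, the natural extension of $\lambda$ is a countable union of sets on which the branches are defined on discs of a fixed radius and shrink uniformly. Poincaré recurrence in these sets gives the $n_j$. Koebe's distortion and quarter theorems give (a) and (b).

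For (c), by (b) and (F1) the disc $D(z_0,r\varepsilon_j/8)$ has measure at most $d^{-n_j}$. It contains $g_j(B)$, which has measure $d^{-n_j}\mu(B)$. So $g_j(B)$ fills a proportion at least $\mu(B)>0$ of a disc shrinking to $z_0$. ∎

The next statement appears in [BK, §4]. We include a short proof.

**Lemma 11.** *If $M=\hat{\mathbb C}$, every regular real analytic arc is $\mu$-null.*

*Proof.* Suppose an arc $A=\{\chi=0\}$, with $d\chi\neq0$, has positive measure. Apply Lemma 10 to the diagonal joining at a density point $z_0\in A$. Along a subsequence, $(g_j-z_0)/\varepsilon_j$ converges to a univalent map $g$. Then $\chi\circ g_j/\varepsilon_j$ converges locally uniformly to the nonconstant harmonic function $d\chi_{z_0}\circ g$. By Lemma 8, this limit is bounded away from $0$ on some set $B$ as in (c). So $g_j(B)$ misses $A$ for large $j$, contradicting (c). ∎

**Proposition 12.** *Let $\lambda$ be a joining carried by $\mathcal R$. There are Poincaré functions $\alpha,\beta$ of an iterate $f^n$, and a real-linear automorphism $\Lambda$ of $\mathbb C$, such that*
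$$\gamma(t)=(\alpha(t),\beta(\Lambda t))$$
*has the following properties.*

(i) *If either coordinate of $\gamma(t)$ lies in $J$, then $\gamma(t)\in\mathcal R$.*

(ii) *$\mathcal R\cap O\subset\gamma(\mathbb C)$ for some open set $O$ that meets $\operatorname{supp}\lambda$.*

*If $M$ is a circle, $\Lambda$ is a real scalar. The points $\alpha(0),\beta(0)$ can be chosen outside any given finite set.*

*Proof.* **Step 1: a $C^1$ graph.** By Lemma 9, $\operatorname{supp}\lambda$ contains a point of $U\times U$. For large $N$ and a generic linear map $P$ onto $\mathbb R^{\dim M}$, the map $P\Phi_N|_M$ is a local diffeomorphism at both coordinates of this point. We obtain open sets $V,W\subset M$ with $\lambda(V\times W)>0$ and a $C^1$ diffeomorphism $s:V\to W$ such that
$$\mathcal R\cap(V\times W)=\{(z,sz):z\in A\},$$
where $A\subset J\cap V$ is closed in $V$.

Choose $(z_0,w_0)\in\operatorname{supp}\lambda\cap(V\times W)$ as in Lemma 10, with both coordinates outside the given finite set. By the Besicovitch density theorem, we may also assume that $z_0$ and $w_0$ are $\mu$-density points of $A$ and $s(A)$. Take $r$ so small that $D(z_0,r)\cap M\subset V$ and $D^*\cap M\subset W$, where $D^*=D(w_0,r)$.

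The proposition is symmetric in the two coordinates. After passing to a subsequence, we may therefore assume that $\varepsilon_j/\varepsilon_j^*$ is bounded.

**Step 2: $A$ is a neighbourhood of $z_0$ in $J$.** The map $s$ is Lipschitz near $z_0$. By Lemma 10(b), there is a disc $D=D(z_0,\delta)$ with $\delta<r/32$ such that
$$s(g_jD\cap M)\subset g_j^*D^*\quad\text{for large }j.$$
Suppose $z\in J\cap D$ and $g_jz\in A$. Write $sg_jz=g_j^*w$ with $w\in D^*$. Applying $F^{n_j}$ to $(g_jz,sg_jz)\in\mathcal R$ gives $(z,w)\in\mathcal R\cap(V\times W)$. So $z\in A$ and $w=sz$.

Hence $B=(J\cap D)\setminus A$ satisfies $g_j(B)\cap A=\emptyset$ for large $j$. By Lemma 10(c), $B$ is empty. Since $g_jD\subset D$ for large $j$, we conclude that
$$J\cap D\subset A,\qquad s(J\cap D)\subset D^*,\qquad s\,g_j=g_j^*\,s\ \text{ on }J\cap D.\tag{4.1}$$

**Step 3: linearization.** For large $j$, the maps $g_j$ and $g_j^*$ send $D$ and $D^*$ compactly into themselves. They have attracting fixed points $p,q$, which tend to $z_0,w_0$ as $j\to\infty$. These are repelling fixed points of $f^n$, where $n=n_j$. Denote their multipliers by $\omega,\omega^*$ and their Poincaré functions by $\alpha,\beta$. By (4.1), $sp=q$.

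Let $\kappa:D\to\mathbb C$ and $\kappa^*:D^*\to\mathbb C$ be the univalent Koenigs coordinates, so that $\alpha\kappa=\mathrm{id}$ and $\beta\kappa^*=\mathrm{id}$. Put $\tilde s=\kappa^*s\kappa^{-1}$ and $\tilde J=\kappa(J\cap D)$. Let $\Lambda=d\tilde s_0$, which is invertible. If $M$ is a circle, all these maps are real, and we extend the real scalar $\Lambda$ to $\mathbb C$.

For $t\in\tilde J$, (4.1) gives, as $k\to\infty$,
$$\tilde s(t)=(\omega^*)^k\,\tilde s(\omega^{-k}t)=(\omega^*)^k\Lambda(\omega^{-k}t)+o(|\omega^*/\omega|^k).$$
For $t\ne0$ the left side is nonzero, so $|\omega|=|\omega^*|$. Now let $k\to\infty$ along a sequence on which $(\omega/|\omega|)^k$ and $(\omega^*/|\omega^*|)^k$ both tend to $1$. This gives $\tilde s=\Lambda$ on $\tilde J$, and (ii) follows.

Moreover $\Lambda(t/\omega)=\Lambda(t)/\omega^*$ on $\tilde J$, hence everywhere by Lemma 8. Therefore
$$F^n\gamma(t)=\gamma(\omega t).\tag{4.2}$$

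**Step 4: proof of (i).** Step 3 applies to every large $j$. By Lemma 10(a), the equality $|\omega|=|\omega^*|$ gives $\varepsilon_j^*\le4\varepsilon_j$. So Step 2 also applies with the coordinates exchanged, and $s(A)$ is a neighbourhood of $w_0$ in $J$. Fix $j$ so large that $s(A)$ is also a neighbourhood of $q$ in $J$.

Let $t$ be small. If $\alpha(t)\in J$, then $\gamma(t)=(\alpha(t),s\alpha(t))\in\mathcal R$. If $\beta(\Lambda t)\in J$, then $\beta(\Lambda t)=s\alpha(t')=\beta(\Lambda t')$ for some small $t'\in\tilde J$, so $t=t'$. Thus (i) holds near $0$. It then holds everywhere, by (4.2), the complete invariance of $J$, and $F(\mathcal R)\subset\mathcal R$. ∎

## 5. Proof of Theorem 3

The next lemma combines an auxiliary polynomial with the counting argument of Nevanlinna's five-value theorem.

**Lemma 13.** *Let $\alpha_1,\alpha_2$ be nonconstant meromorphic functions on $\mathbb C$, and let $k\ge1$. Suppose that for infinitely many $x\in\mathbb C$ the set $\alpha_2(\alpha_1^{-1}x)$ consists of at most $k$ points, all finite. Suppose the same holds with the indices exchanged. Then $\alpha_1$ and $\alpha_2$ are algebraically dependent.*

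*Proof.* Choose $l$ such values $x$ for each index. Over these values, $(\alpha_1,\alpha_2)$ takes at most $2kl$ values in $\mathbb C^2$. With $N=\lfloor\sqrt{2kl}\rfloor$ we have $(N+1)^2>2kl$. So some nonzero polynomial $P$, of degree at most $N$ in each variable, vanishes at all of them.

Suppose $P(\alpha_1,\alpha_2)\not\equiv0$. Let $T(r)=T(r,\alpha_1)+T(r,\alpha_2)$ be the sum of the Nevanlinna characteristics. The counting function of the zeros of $P(\alpha_1,\alpha_2)$ is at most $NT(r)+O(1)$. These zeros include all preimages under $\alpha_i$ of its $l$ chosen values. The second main theorem gives
$$(l-2)\,T(r,\alpha_i)\le(N+o(1))\,T(r),\qquad i=1,2,$$
for $r$ outside a set of finite length. Adding gives $l-2\le2\sqrt{2kl}$, which is false for large $l$. ∎

A *holomorphic correspondence* is an irreducible algebraic curve in $\hat{\mathbb C}^2$ that is not a horizontal or vertical line. An *antiholomorphic correspondence* is the image of one under $(z,w)\mapsto(z,\bar w)$. Both projections of a correspondence are finite, open and surjective. Call a correspondence a **mirror** if each of its points with a coordinate in $J$ belongs to $\mathcal R$.

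**Proposition 14.** *If $f$ is not Lattès, the set $\gamma(\mathbb C)$ of Proposition 12 lies in a mirror.*

*Proof.* Let $Z$ be the set of generic points $z$ such that $\alpha^{-1}(z)$ is infinite, and such that the fibre of $\Phi$ through $z$ lies in $U\cap\mathbb C$ and contains no critical value of $\alpha$ or $\beta$. By Lemma 9 and Picard's theorem, $Z$ contains all but countably many generic points.

We first show that $\Lambda$ is complex linear or antilinear. Suppose not. Then $M=\hat{\mathbb C}$ and $\Lambda t=c_1t+c_2\bar t$ with $c_1c_2\ne0$. Take $z\in Z$. Its fibre is finite, so by (i) there are distinct $t_1,t_2,t_3$ with the same image $(z,w)$ under $\gamma$.

For $i=2,3$, let $u_i,v_i$ be the biholomorphic germs with
$$u_i(t_1)=t_i,\quad \alpha u_i=\alpha,\qquad v_i(\Lambda t_1)=\Lambda t_i,\quad\beta v_i=\beta .$$
Let $t$ be near $t_1$ with $\alpha(t)\in J$. By (i), the points $\beta(\Lambda t)$ and $\beta(\Lambda u_it)$ have the same image under $\Phi$. Both are near $w\in U$, so they are equal. Hence $\Lambda u_i=v_i\Lambda$ on $\alpha^{-1}(J)$ near $t_1$. By Lemma 8, this identity holds on a full neighbourhood of $t_1$.

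Differentiating in $t$ and in $\bar t$ gives $u_i'=v_i'\circ\Lambda=\overline{u_i'}$. So $u_i'$ is a real constant. We conclude as in [ES, Lemma 4]. The map $u_i$ is affine, and $\alpha u_i=\alpha$ on $\mathbb C$. Since $\alpha$ is nonconstant, $u_i'=\pm1$. Then one of $u_2$, $u_3$, $u_3u_2^{-1}$ is a nontrivial translation. So $\alpha$ is periodic, contradicting (F3).

Thus one of $\beta\circ\Lambda$ and $\overline{\beta\circ\Lambda}$ is meromorphic. As $Z$ is uncountable, there is $k$ such that infinitely many points of $Z$ have fibres of size at most $k$. By (i) and Lemma 13, $\gamma(\mathbb C)$ lies in a correspondence $Y$.

By Picard's theorem on the normalization of $Y$, the set $Y\setminus\gamma(\mathbb C)$ is finite. So the mirror condition holds at all but finitely many points of $Y$. It holds at the remaining points too, because the projections are open, $J$ is perfect, and $\mathcal R$ is closed. ∎

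### Construction of $\mathcal E$ when $f$ is not Lattès

There are finitely many mirrors. Otherwise, take a sequence of distinct mirrors of the same type. Their pairwise intersections form a countable set. So all but countably many points of $J$ would have infinite fibres, contradicting Lemma 9.

Let $\mathcal E^+$ and $\mathcal E^-$ be the unions of the holomorphic and of the antiholomorphic mirrors, and put $\mathcal E=\mathcal E^+\cup\mathcal E^-$. The diagonal is a mirror. So are the transpose and the $F$-image of a mirror. The composite of two mirrors has no isolated points, since the projections are open. It is therefore a finite union of mirrors, and their type is the product of the two types. Hence $\mathcal E^+$ and $\mathcal E$ are equivalence relations, and $F(\mathcal E^\pm)\subset\mathcal E^\pm$.

For $z$ outside a finite set, let $w_1(z),\dots,w_k(z)$ be the points of its $\mathcal E^+$-class. The coefficients of $\prod_i(x-w_i(z))$ are rational functions of $z$. Outside a finite set, they agree at two points exactly when those points are equivalent. By Lüroth's theorem they generate a field $\mathbb C(\pi)$. The curves $\mathcal E^+$ and $\{\pi(z)=\pi(w)\}$ agree outside a finite set, so they are equal. Since $F(\mathcal E^+)\subset\mathcal E^+$, we have $\pi f=f_1\pi$ for a rational map $f_1$.

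If $\mathcal E^-\ne\emptyset$, put $\tau(\pi z)=\pi w$ for $(z,w)\in\mathcal E^-$. This is well defined because $\mathcal E^-\circ\mathcal E^+\circ\mathcal E^-\subset\mathcal E^+$. The map $\tau$ has closed graph and is antiholomorphic off a finite set, so it is antiholomorphic. It is an involution because $\mathcal E^-$ is symmetric. It commutes with $f_1$ because $F(\mathcal E^-)\subset\mathcal E^-$. Composing with $\mathcal E^+$ shows that $\mathcal E^-=\{\pi w=\tau\pi z\}$. Thus $\mathcal E$ is an algebraic symmetry.

### Construction of $\mathcal E$ when $f$ is Lattès

Let $\Gamma$ be the group of real-affine automorphisms $\sigma$ of $\mathbb C$ with $\Phi\Theta\sigma=\Phi\Theta$. It contains the deck group of $\Theta$. The identity $\Phi\Theta L=Q\Phi\Theta$ gives $L\Gamma L^{-1}\subset\Gamma$.

Suppose $\Gamma$ contained infinitely many distinct cosets $\Omega\sigma_i$. For almost every $u$, the points $\sigma_iu$ would be distinct modulo $\Omega$, contradicting Lemma 9. So $\Gamma$ defines an algebraic symmetry $\mathcal E$.

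In Proposition 12, choose $\alpha(0)$ and $\beta(0)$ outside the critical values of $\Theta$. If $\alpha(0)=\Theta(u_0)$, then $L^n$ followed by a deck transformation fixes $u_0$. So $\alpha(t)=\Theta(u_0+ct)$ for some $c\ne0$, and similarly for $\beta$. Hence $\gamma(\mathbb C)=\{(\Theta u,\Theta\sigma u):u\in\mathbb C\}$ for a real-affine automorphism $\sigma$. By (i), $\sigma\in\Gamma$.

### Verification of (1)–(4)

In both cases, (1) holds by construction. Moreover, for every joining carried by $\mathcal R$, we have found an open set $O$ that meets its support and satisfies $\mathcal R\cap O\subset\mathcal E$.

(2) By Lemma 9, $w$ is generic and $(z,w)\in\mathcal R$. Any limit $\lambda$ of the empirical measures of $(z,w)$ is a joining carried by $\mathcal R$. The orbit of $(z,w)$ enters the corresponding set $O$. So it enters $\mathcal E$, and then stays there.

(3) Take the relatively independent self-joining of the natural extension of $\mu$ over that of $\nu$. Its time-zero marginal $\lambda$ is a joining carried by $\mathcal R$. By (2), the increasing union of the sets $F^{-n}\mathcal E$ has full $\lambda$-measure. Each of these sets has measure $\lambda(\mathcal E)$, so $\lambda(\mathcal E)=1$. By stationarity, the two orbits are almost surely equivalent at all times $n\in\mathbb Z$. So the two-sided sequence of classes is almost surely a function of the two-sided sequence of observations. The converse follows from (1).

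(4) Suppose $f$ is not Lattès. The set $\bigcup_nF^{-n}\mathcal E$ is a countable union of correspondences $Y$, and on each of them $z\in J$ if and only if $w\in J$. If $Y$ is not a mirror, some function $\varphi(f^kz)-\varphi(f^kw)$ is not identically zero on the normalization of $Y$. Its zero set projects into a countable union of points and regular analytic arcs. That union is $\mu$-null by Lemma 11. Now (1) and (2) give (4).

Suppose $f$ is Lattès. Every pair in $F^{-n}\mathcal E$ has the form $(\Theta u,\Theta\sigma u)$ with $\sigma$ in the countable group $L^{-n}\Gamma L^n$. If $\sigma\notin\Gamma$, the analytic equations $\Phi\Theta\sigma u=\Phi\Theta u$ hold only on a Lebesgue-null set. Again (1) and (2) give (4). ∎

### Proof of Corollary 4

An antiholomorphic involution commuting with $f$ fixes the critical points $\infty$ and $0$. So it is $z\mapsto\eta\bar z$, and commutation forces $\eta=1$ and $c\in\mathbb R$. Hence there is no such involution. In particular $J$ lies in no circle, and $\varphi$ is non-flat. By Theorem 3, it suffices to show that $\pi f=f_1\pi$ forces $\pi$ to be an iterate of $f$ followed by a Möbius map.

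Normalize $\pi(\infty)=\infty$. Comparing local degrees at $\infty$ shows that $f_1$ is a polynomial, which we normalize to $z^2+c'$. The finite set $\pi^{-1}(\infty)$ is backward invariant, so $\pi$ is a polynomial. The equation $\pi(z^2+c)=\pi(z)^2+c'$ shows that $\pi$ is monic and either even or odd.

If $\pi$ is even, then $\pi=\pi_1f$ with $\pi_1f=f_1\pi_1$. By induction on the degree, it remains to exclude an odd $\pi=z^k+ez^{k-2}+\cdots$ with $k\ge3$.

The coefficient of $z^{2k-2}$ in the equation gives $2e=kc$. Writing $\pi(z)=zS(z^2+c)$, we also get $\pi(z)\mp c'=(z\mp c)S(\pm z)^2$. Thus
$$\pi^2-c'^2=(z^2-c^2)W^2,\qquad \deg W=k-1 .$$
Here $c'\ne0$, since $z^2-c^2$ is not a square. So $W$ is coprime to $\pi$, and differentiating shows that $W$ divides $\pi'$. Hence $k^2(\pi^2-c'^2)=(z^2-c^2)\pi'^2$. The coefficient of $z^{2k-2}$ now gives $4e=-kc^2$. So $c\in\{0,-2\}$, a contradiction. ∎

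## 6. Proof of Theorem 5

For $f=cz^{\pm d}$, every point of $\mathbb C^*$ is mirrored and $f$ has the second listed form. So assume $f$ is not such a monomial. Take $\varphi=|z|^2/(1+|z|^2)$, and define the closed group
$$H=\{\sigma\in O(2):|f^n\circ\sigma|=|f^n|\text{ for all }n\}.$$
It is finite, since otherwise $|f|$ would be radial and $f$ would be a monomial.

**Claim.** *Outside a semialgebraic set of dimension at most one, the fibre of $\Phi$ through $z$ is $Hz$.*

By Hilbert's basis theorem, the relation $\Phi(z)=\Phi(w)$ is real algebraic. So the set of $z$ whose fibre is larger than $Hz$ is semialgebraic. Suppose it has interior. Semialgebraic choice gives a real analytic map $s$ on a disc $D$ with $\Phi s=\Phi$ and $s(z)\notin Hz$.

Since $zf'/f$ is nonconstant, the map $(\log|z|,\log|f|)$ is a local diffeomorphism at most points. It is unchanged by composition with $s$. So, after shrinking $D$, the map $s$ is a diffeomorphism onto an open subset of $\mathbb C$.

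The functions $\log|f^n|$ are harmonic away from finite sets and are unchanged by composition with $s$. Applying $\partial\bar\partial$ to $\log|f^n|\circ s$ shows that $y_n=(f^n)'/f^n$ satisfies
$$\operatorname{Re}(Ay_n'+By_n)=0\ \text{ on }s(D),\qquad A=(s_zs_{\bar z})\circ s^{-1},\quad B=s_{z\bar z}\circ s^{-1}.$$

Suppose $A\not\equiv0$. Choose $w_0$ with $A(w_0)\ne0$ that is not a pole of any $y_n$. Let $y$ be a real linear combination of the $y_n$ with $y(w_0)=y'(w_0)=0$. Expand the equation for $y$ in powers of $w-w_0$ and $\overline{w-w_0}$, and keep the terms free of $\overline{w-w_0}$. This gives $A_0y'+B_0y=0$ with $A_0,B_0$ holomorphic and $A_0(w_0)\neq0$. Hence $y=0$.

So the $y_n$ span a real vector space of dimension at most $4$, and their poles lie in one finite set. Then $\bigcup_nf^{-n}\{0,\infty\}$ is finite and backward invariant, so it has at most two points. This makes $f$ a monomial, a contradiction.

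Therefore $s_zs_{\bar z}\equiv0$, and $s$ is holomorphic or antiholomorphic. Since $|s(z)|=|z|$, we get $s\in O(2)$. By analytic continuation $s\in H$, a contradiction. This proves the claim.

Consequently the mirrored set has interior exactly when $H\ne\{1\}$. There are two ways this can happen.

* $H$ contains a rotation $z\mapsto\zeta z$ of order $k\ge2$. Then $f(\zeta z)/f(z)$ has modulus one, so it is constant, and the constant is a $k$th root of unity $\zeta^j$. Hence $f=z^jS(z^k)$.
* $H=\{1,\sigma\}$ with $\sigma$ a reflection. Conjugate by a rotation so that $\sigma z=\bar z$. Then $f(\bar z)=\eta\overline{f(z)}$ with $|\eta|=1$. The reflection $\sigma'w=\eta\bar w$ satisfies $|f^n\sigma'f|=|f^{n+1}\sigma|=|f^nf|$ for all $n$. So $\sigma'\in H$, which gives $\eta=1$. Thus $f$ has real coefficients.

Conversely, both forms clearly give $H\ne\{1\}$.

Finally, suppose $H=\{1\}$ and $J$ lies in no circle. By Lemma 11, the exceptional set in the claim is $\mu$-null. So $\Phi$ is injective on a Borel set of full measure, and is therefore an isomorphism. ∎
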